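\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times,esint}
\usepackage[colorlinks=true]{hyperref}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\def\Re{\textup{\textbf{Re}}}
\def\Wi{\textup{\textbf{Wi}}}
\def\alp{\boldsymbol{\alpha}}
\newcommand{\rmd}{\,{\rm d}}
\newcommand{\p}{\partial}
\newcommand{\nn}{\hat{n}}
\newcommand{\ta}{\hat{\tau}}
\DeclareMathOperator{\curl}{curl}

\title[A short proof of polymer drag reduction]{A short proof of polymeric drag reduction for the\\ two-dimensional Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Drivas and La modeled a wall coated with end-functionalized polymers by a dynamical boundary condition for the Navier-Stokes equations. In two dimensions they proved that strong solutions are unique and global, that they converge to the Euler solution at the rate $\Re^{-1/2}$, and that wall friction and energy dissipation are $O(\Re^{-1})$. We give a short proof of this theorem. The wall responds to a time average of the slip velocity, and averaging is a contraction in $L^2$ for every relaxation time. As a result, one energy inequality gives existence, uniqueness and all three rates. No maximum principle, Biot-Savart law or local existence theory for the PDE is needed. The proof covers multiply connected domains, its large Reynolds number bounds are uniform in the Weissenberg number, and for smooth data it improves the convergence rate to $\Re^{-3/4}$.
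\end{abstract}

\maketitle

\section{Introduction}

Polymer chains attached by one end to a wall can lower the drag on a fluid flowing past it. Drivas and La \cite{DL} derived a model of this effect from kinetic theory, in which the tangential stress at the wall obeys a relaxation equation driven by the slip velocity. In a planar domain $\Omega$ and in dimensionless variables, their system is
\begin{align}
\p_t u^\nu+u^\nu\cdot\nabla u^\nu&=-\nabla p^\nu+\nu\Delta u^\nu+f_b &&\text{in }\Omega\times(0,T),\label{NSb}\\
u^\nu|_{t=0}&=u_0 &&\text{in }\Omega,\\
\nabla\cdot u^\nu&=0 &&\text{in }\Omega\times(0,T),\\
u^\nu\cdot\nn&=0 &&\text{on }\p\Omega\times(0,T),\\
\Big(\p_t+\frac1{\Wi}\Big)\Big(2(D(u^\nu)\nn)\cdot\ta+\frac{\alp}{2}u^\nu\cdot\ta\Big)&=-\frac{\gamma}{\Wi}\,u^\nu\cdot\ta &&\text{on }\p\Omega\times(0,T).\label{NSf}
\end{align}
Here $D(u)$ is the symmetric gradient, $f_b$ is a body force, $\nn$ is the outer unit normal and $\ta=\nn^\perp$, where $(a_1,a_2)^\perp=(-a_2,a_1)$. The parameters are
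\begin{itemize}
\item $\nu=1/\Re$, the inverse Reynolds number,
\item $\Wi>0$, the Weissenberg number (the dimensionless relaxation time),
\item $\alp$, the ratio of domain size to polymer size,
\item $\gamma$, which is $\alp$ times the ratio of polymer to solvent viscosity. It is written $\alp\Re\Wi/\boldsymbol{\tau}$ in \cite{DL}.
\end{itemize}
Two ways of sending $\Re\to\infty$ are considered in \cite{DL}. Increasing the characteristic velocity gives $\Wi\propto\Re$, and decreasing the viscosity gives $\Wi\propto\Re^{-1}$. In both, $\alp$ and $\gamma$ stay fixed. The purpose of this paper is to give a simple proof of the main result of \cite{DL}, which is contained in Theorems \ref{thmglobal} and \ref{IL} below.

\begin{thm*}[Drivas--La]
Let $\Omega\subset\mathbb{R}^2$ be a smooth bounded domain and let $T>0$. Let $u_0$ and $f_b$ be smooth, with $u_0$ divergence-free and tangent to $\p\Omega$. Then \eqref{NSb}--\eqref{NSf} has exactly one strong solution $u^\nu$ on $[0,T]$. If $u$ is the strong Euler solution with the same data, then as $\Re\to\infty$ with $\alp$ and $\gamma$ fixed,
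\[
\sup_{t\in[0,T]}\|u^\nu(t)-u(t)\|_{L^2(\Omega)}=O(\Re^{-1/2}).
\]
Moreover, the friction factor and the energy dissipation,
\begin{equation}\label{defs}
\langle f\rangle:=\frac1{\Re}\fint_0^T\!\!\fint_{\p\Omega}(\nn\cdot\nabla)u^\nu\rmd S\rmd t,\qquad
\langle\varepsilon^\nu\rangle:=\frac1{\Re}\fint_0^T\!\!\fint_\Omega|\nabla u^\nu|^2\rmd x\rmd t,
\end{equation}
are both $O(\Re^{-1})$.
\end{thm*}

For no-slip walls, convergence to Euler is equivalent to the vanishing of the dissipation \cite{Kato84}, and neither is known in general. The closer comparison is with the Navier-friction condition with a fixed slip length. For that condition, regular planar solutions were constructed by Clopeau, Mikeli\'c and Robert \cite{CMR}, and on multiply connected domains by Kelliher \cite{Kelliher}. Iftimie and Planas \cite{IP} obtained the inviscid limit with rate $\nu^{1/2}$ from a direct energy estimate. Iftimie and Sueur \cite{IS} and Gie and Kelliher \cite{GK} reached $\nu^{3/4}$ using boundary layer correctors. A different dynamical wall law, in which the time derivative falls on the slip velocity alone, is studied in \cite{ABM,PZ}.

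The only earlier proof of the Theorem that we know is the original one. It works with the vorticity $\omega^\nu$. A maximum principle argument adapted from \cite{LNP} bounds $\omega^\nu$ in $L^\infty$. An $H^1$ bound follows, which requires control of $\int_{\p\Omega}\p_{\nn}\omega^\nu\,\p_t\omega^\nu$ through the Biot-Savart law. Local solutions are built by a contraction, using singular time weights and cut-offs whose width depends on the existence time, and are then continued. The inviscid limit is a separate computation with an energy that includes the wall stress.

None of these steps is needed here. We keep the velocity as the unknown and treat the memory of the wall as a bounded operator on $L^2((0,t)\times\p\Omega)$, with norm bounded independently of $\Wi$. It is then a lower order term in the ordinary energy estimate, Lemma \ref{energy}. We apply that lemma four times: to the Galerkin approximations, to their time derivatives, to the difference of two solutions, and to $u^\nu-u$. Spatial regularity comes from a brief duality argument, Lemma \ref{duality}, and from the heat equation.

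Several ingredients are borrowed. Differentiating Galerkin approximations in time is Ladyzhenskaya's method \cite{Lady}, \cite[Ch.~III, Thm.~3.5]{Temam}. Our existence proof follows the plan by which \cite{CMR,Kelliher} adapted it to Navier friction. The comparison with Euler is of the type used in \cite{IP,DL}. The integrated boundary condition \eqref{bc} and the subtraction of its right side from the vorticity are taken from \cite{DL}; see \cite{DW} for the same shift under Navier friction. We do not invoke any theorem about viscous flow. The textbook facts that we use, (F1)--(F4), are stated in the Appendix.

\section{The End-Functionalized Polymer System in Weak Form}

Throughout, $\Omega\subset\mathbb{R}^2$ is a smooth bounded domain, not necessarily simply connected. We write $(\cdot,\cdot)$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ pairings on $\Omega$ and $\p\Omega$, and $\|\cdot\|$ for the norm of $L^2(\Omega)$. With $\curl v=\p_1v_2-\p_2v_1$, let
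\[
H=\{v\in L^2(\Omega)^2:\ \nabla\cdot v=0,\ v\cdot\nn|_{\p\Omega}=0\},\qquad V=H\cap H^1(\Omega)^2,\qquad \|v\|_V^2=\|v\|^2+\|\curl v\|^2,
\]
and let $P$ be the orthogonal projection onto $H$. We abbreviate $L^p(0,T;X)$ to $L^p_tX$, and likewise $H^1_tX$ and $C_tX$. By (F1) and (F2), $\|\cdot\|_V$ is equivalent to the $H^1$ norm on $V$, and
\begin{equation}\label{interp}
\|v\|_{L^4(\Omega)}^2+\|v\|_{L^2(\p\Omega)}^2\le C\|v\|\,\|v\|_V,\qquad v\in V.
\end{equation}
In particular $(v\cdot\nabla w,\phi)$ is a bounded trilinear form on $V$. It vanishes when $\phi=w$. We also use Green's formula
\begin{equation}\label{green}
(\nabla^\perp z,\phi)=\langle z,\phi\cdot\ta\rangle-(z,\curl\phi),\qquad z\in H^1(\Omega),\ \phi\in H^1(\Omega)^2,
\end{equation}
together with the identity $\Delta v=\nabla^\perp\curl v$ for divergence-free $v$.

Our standing assumptions on the data are
\begin{equation}\label{data}
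u_0\in V,\qquad \omega_0:=\curl u_0\in H^2(\Omega),\qquad f_b\in L^\infty_tH^1.
\end{equation}
Then $u_0\in H^3$ by (F1), and $g:=Pf_b\in L^\infty_tV$ by (F3). We fix a number $K\ge|\alp|+|\gamma|$.

\subsection{The wall law as a time average}
Define
\[
Mz(t)=\frac1{\Wi}\int_0^te^{-s/\Wi}z(t-s)\rmd s .
\]
The kernel has mass at most one. Hence, for any Hilbert space $X$ and any value of $\Wi$,
\begin{equation}\label{avg}
\|Mz\|_{L^p(0,t;X)}\le\|z\|_{L^p(0,t;X)},\qquad 1\le p\le\infty,\quad 0<t\le T.
\end{equation}

Let $\kappa$ be the curvature of the boundary, $\p_{\ta}\nn=\kappa\ta$. For $v\in V\cap H^2$, differentiating $v\cdot\nn=0$ along $\p\Omega$ gives $\nn\cdot\p_{\ta}v=-\kappa\,v\cdot\ta$. Therefore
\[
\curl v=\ta\cdot\p_{\nn}v-\nn\cdot\p_{\ta}v=2(D(v)\nn)\cdot\ta+2\kappa\,v\cdot\ta\qquad\text{on }\p\Omega .
\]
So \eqref{NSf} is a linear ODE for $\omega^\nu-\beta u^\nu\cdot\ta$, where $\omega^\nu=\curl u^\nu$ and $\beta=2\kappa-\alp/2$. Solving it puts the boundary condition in the form used in \cite{DL}:
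\begin{equation}\label{bc}
\omega^\nu=Bu^\nu+h\quad\text{on }\p\Omega,\qquad Bv:=(\beta v-\gamma Mv)\cdot\ta,\qquad h:=e^{-t/\Wi}(\omega_0-\beta u_0\cdot\ta).
\end{equation}
We extend $\kappa$ and $\ta$ smoothly to $\overline\Omega$, so that $Bv$ and $h$ are also defined inside the domain. If $v\in H^1_tV$ and $v(0)=u_0$, then directly from the definitions,
\begin{equation}\label{dB}
(Bv+h)|_{t=0}=\omega_0,\qquad \p_t(Bv+h)=B\p_tv+h_1,
\end{equation}
where $h_1:=\p_th-\gamma\Wi^{-1}e^{-t/\Wi}u_0\cdot\ta$. Both $h$ and $h_1$ belong to $C_tH^2$.

\subsection{Weak formulation}
A \emph{strong solution} of \eqref{NSb}--\eqref{NSf} is a field $u^\nu\in H^1_tH\cap L^2_tH^2$ with $u^\nu(0)=u_0$ that satisfies \eqref{NSb}, for some pressure, and \eqref{bc} almost everywhere. Set
\[
a(v,\phi)=(\curl v,\curl\phi)-\langle Bv,\phi\cdot\ta\rangle .
\]
At time $t$ this depends linearly on the history of $v$ over $[0,t]$. By \eqref{green}, a strong solution $v=u^\nu$ satisfies
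\begin{equation}\label{weak}
(\p_tv+v\cdot\nabla v,\phi)+\nu a(v,\phi)=(g,\phi)+\nu\langle h,\phi\cdot\ta\rangle
\end{equation}
for almost every $t$ and all $\phi\in V$.

\section{Global strong solutions in $2d$}

\begin{thm}[Global Well-Posedness]\label{thmglobal}
Let $\nu,\Wi,T>0$ and $\alp,\gamma\in\mathbb{R}$, and assume \eqref{data}. Then \eqref{NSb}--\eqref{NSf} has a unique strong solution. Its vorticity satisfies
\begin{equation}\label{class}
\omega^\nu\in C([0,T];H^1(\Omega))\cap C([0,T]\times\overline\Omega)\cap H^1(0,T;L^2(\Omega))\cap L^2(0,T;H^2(\Omega)),
\end{equation}
and \eqref{bc} holds at every point of $[0,T]\times\p\Omega$.
\end{thm}

This is the regularity class of \cite[Thm.~1]{DL}, which is phrased for the vorticity equation. When $\Omega$ is simply connected the two formulations are equivalent, because curl-free fields are gradients. Otherwise the vorticity does not determine the velocity, and the velocity formulation is the one required by the main Theorem.

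\subsection{A priori estimates}
For $w\in H^1_tH\cap L^2_tV$ and $v\in L^2_tV$, put
\[
E(w;v):=(\p_tw,w)+\nu a(w,w)+(w\cdot\nabla v,w).
\]
In the next lemma $\theta=1$ suffices for the main Theorem. The value $\theta=1/2$ will give the improved rate.

\begin{lemma}[Energy Bound]\label{energy}
Suppose that $E(w;v)\le r\,\|w\|^{1-\theta}\|w\|_V^\theta$ for a.e.\ $t$, where $r\in L^2(0,T)$ and $0\le\theta\le1$. Let $m=\min\{\|\nabla v\|_{L^\infty(\Omega)},\,\nu^{-1}\|\nabla v\|^2\}$. Then, with $C=C(\Omega,K)$,
\[
\sup_{[0,T]}\|w\|^2+\nu\int_0^T\|w\|_V^2\rmd t\le 6\Big(\|w(0)\|^2+\nu^{-\theta}\int_0^Tr^2\rmd t\Big)\exp\Big(C\int_0^T(1+\nu+m)\rmd t\Big).
\]
\end{lemma}

\begin{proof}
The hypothesis says that
\[
\frac12\frac{\rm d}{{\rm d}t}\|w\|^2+\nu\|w\|_V^2\le\nu\|w\|^2+\nu\langle Bw,w\cdot\ta\rangle-(w\cdot\nabla v,w)+r\|w\|^{1-\theta}\|w\|_V^\theta .
\]
By \eqref{avg}, \eqref{interp} and Young's inequality, the last three terms obey
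\begin{align*}
\nu\int_0^t\langle Bw,w\cdot\ta\rangle\rmd s&\le C\nu\int_0^t\|w\|_{L^2(\p\Omega)}^2\rmd s\le\int_0^t\Big(\frac\nu6\|w\|_V^2+C\nu\|w\|^2\Big)\rmd s,\\
|(w\cdot\nabla v,w)|&\le\min\big\{\|\nabla v\|_{L^\infty}\|w\|^2,\ C\|\nabla v\|\|w\|\|w\|_V\big\}\le\frac\nu6\|w\|_V^2+Cm\|w\|^2,\\
r\|w\|^{1-\theta}\|w\|_V^\theta&\le\nu^{-\theta/2}|r|\big(\|w\|^2+\nu\|w\|_V^2\big)^{1/2}\le\frac\nu6\|w\|_V^2+\frac16\|w\|^2+\frac32\nu^{-\theta}r^2 .
\end{align*}
Integrating in time, we obtain
\[
\|w(t)\|^2+\nu\int_0^t\|w\|_V^2\rmd s\le\|w(0)\|^2+3\nu^{-\theta}\int_0^Tr^2\rmd s+C\int_0^t(1+\nu+m)\|w\|^2\rmd s,
\]
and Gr\"onwall's inequality finishes the proof.
\end{proof}

The second lemma will recover both a derivative of the vorticity and its boundary values from \eqref{weak}.

\begin{lemma}[Gradient Bound]\label{duality}
Let $1<p\le2$, $q\in L^2(\Omega)$ and $F\in L^p(\Omega)^2$. If $(q,\curl\phi)=(F,\phi)$ for all $\phi\in V$, then $q\in W^{1,p}_0(\Omega)$ and $\|\nabla q\|_{L^p}\le C(\Omega,p)\|F\|_{L^p}$.
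\end{lemma}

\begin{proof}
Let $\phi\in C^1_c(\mathbb{R}^2)^2$, restricted to $\Omega$. By (F3), $P\phi$ lies in $V$ and differs from $\phi$ by a gradient. Thus
\[
|(q,\curl\phi)|=|(q,\curl P\phi)|=|(F,P\phi)|\le C\|F\|_{L^p(\Omega)}\|\phi\|_{L^{p'}(\Omega)} .
\]
This says that the extension of $q$ by zero has its gradient in $L^p(\mathbb{R}^2)$, with the stated bound. By (F2), $q\in W^{1,p}_0(\Omega)$.
\end{proof}

\subsection{Proof of Theorem \ref{thmglobal}}
We drop the superscript $\nu$. Constants in this proof may depend on the data and on all parameters, but not on the Galerkin index $N$.

\medskip
\noindent\textbf{Step 1: (Uniqueness)}
Let $u_1,u_2$ be strong solutions and $w=u_1-u_2$. Subtracting the two copies of \eqref{weak} with $\phi=w$ gives $E(w;u_2)=0$. Since $w(0)=0$, Lemma \ref{energy} gives $w=0$.

\medskip
\noindent\textbf{Step 2: (Galerkin Scheme)}
Choose finite-dimensional spaces $V_1\subset V_2\subset\cdots$ with dense union in $V$ and with $u_0\in V_1$. Let $g_N(t)$ be the $V$-orthogonal projection of $g(t)$ onto $V_N$. Then $g_N$ is bounded in $L^\infty_tV$ and tends to $g$ in $L^2_tV$.

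We seek $u_N(t)\in V_N$ with $u_N(0)=u_0$ that satisfies \eqref{weak} for all $\phi\in V_N$, with $g_N$ in place of $g$. Since $\Wi\,\p_tMu_N=u_N-Mu_N$, this is an ODE for the pair $(u_N,Mu_N)$. Its right side is a polynomial plus a bounded measurable function of $t$. It therefore has a locally Lipschitz solution, which exists for as long as it stays bounded. Taking $\phi=u_N$ gives
\[
E(u_N;0)=(g_N,u_N)+\nu\langle h,u_N\cdot\ta\rangle\le C\|u_N\|_V .
\]
By Lemma \ref{energy} and \eqref{avg}, the solution exists on $[0,T]$ and
\begin{equation}\label{first}
\|u_N\|_{L^\infty_tH}+\|u_N\|_{L^2_tV}\le C.
\end{equation}

Next we estimate $w:=\p_tu_N-g_N\in V_N$. Subtracting $g_N$ spares us from differentiating the force. The Galerkin equation reads
\begin{equation}\label{weq}
(w,\phi)=-(u_N\cdot\nabla u_N,\phi)-\nu(\curl u_N,\curl\phi)+\nu\langle Bu_N+h,\phi\cdot\ta\rangle,\qquad\phi\in V_N.
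\end{equation}
The right side is Lipschitz in $t$, so $w$ is too, after a change on a null set. At $t=0$ the right side equals $(\nu\Delta u_0-u_0\cdot\nabla u_0,\phi)$, by \eqref{dB} and \eqref{green}. Hence $\|w(0)\|\le C$. Now differentiate \eqref{weq} using \eqref{dB}, substitute $\p_tu_N=w+g_N$, and take $\phi=w$. This gives
\[
E(w;u_N)=\nu\langle h_1,w\cdot\ta\rangle-\nu a(g_N,w)-(g_N\cdot\nabla u_N+u_N\cdot\nabla g_N,w)\le C(1+\|u_N\|_V)\|w\|_V ,
\]
where we used the bound on $g_N$ and \eqref{avg} with $p=\infty$. By \eqref{first}, the integrals of $r^2$ and $m$ in Lemma \ref{energy} are bounded. So $w$, and with it $\p_tu_N$, is bounded in $L^\infty_tH\cap L^2_tV$.

A subsequence of $u_N$ thus converges weakly in $H^1_tV$ to a field $u$ with
\begin{equation}\label{second}
u\in H^1_tV\subset C_tV,\qquad\p_tu\in L^\infty_tH,\qquad u(0)=u_0 .
\end{equation}
By Rellich's theorem on the three-dimensional cylinder $(0,T)\times\Omega$, the convergence is strong in $L^4$. Hence $u_N\cdot\nabla u_N\rightharpoonup u\cdot\nabla u$ in $L^{4/3}$. The other terms of \eqref{weak} that involve $u_N$ are bounded linear maps from $H^1_tV$ to $L^2(0,T)$. Therefore $u$ satisfies \eqref{weak} for $\phi\in\bigcup_NV_N$, and by density for all $\phi\in V$.

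\medskip
\noindent\textbf{Step 3: (The Solution is Strong)}
Let $\omega=\curl u$, $G=Bu+h$ and $q=\omega-G$. By \eqref{second} and \eqref{avg}, $G\in L^\infty_tH^1$. Using \eqref{green} with $z=G$ and the identity $u\cdot\nabla u=\omega u^\perp+\frac12\nabla|u|^2$, we rewrite \eqref{weak} as
\[
\nu(q,\curl\phi)=(F,\phi)\quad\text{for all }\phi\in V,\qquad F:=g-\p_tu+\nu\nabla^\perp G-\omega u^\perp .
\]
The first three terms of $F$ are in $L^\infty_tL^2$. The last is in $L^\infty_tL^{4/3}$, because $\omega\in L^\infty_tL^2$ and $u\in L^\infty_tL^4$. Lemma \ref{duality} with $p=4/3$ gives $\omega=q+G\in L^\infty_tW^{1,4/3}\subset L^\infty_tL^4$. But then $F\in L^\infty_tL^2$, and Lemma \ref{duality} with $p=2$ and (F1) give
\begin{equation}\label{third}
q\in L^\infty_tH^1_0,\qquad\omega\in L^\infty_tH^1,\qquad u\in L^\infty_tH^2,\qquad G\in L^\infty_tH^2 .
\end{equation}
The vanishing of $q$ on $\p\Omega$ is the boundary condition \eqref{bc}. By \eqref{green} and \eqref{weak}, the field $\p_tu+u\cdot\nabla u-\nu\Delta u-f_b$ is now orthogonal to $V$, so it is a gradient by (F3). Thus $u$ is a strong solution.

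\medskip
\noindent\textbf{Step 4: (Regularity of the Vorticity)}
By \eqref{second} and \eqref{dB}, we have $\omega,q\in H^1_tL^2$, $q(0)=0$ and $\p_tG\in L^\infty_tL^2$. The curl of \eqref{NSb} is
\[
\p_tq-\nu\Delta q=R:=\curl f_b-u\cdot\nabla\omega-\p_tG+\nu\Delta G,
\]
and $R\in L^\infty_tL^2$ by \eqref{third}. In particular $\Delta q\in L^2_tL^2$, so $q$ and $\omega$ lie in $L^2_tH^2$ by (F4). Duhamel's formula for the Dirichlet heat equation and (F4) give
\[
\|q(t)\|_{H^{3/2}}\le C\int_0^t(t-s)^{-3/4}\|R(s)\|\rmd s\le C .
\]
So $\omega\in L^\infty_tH^{3/2}\cap C_tL^2$, and by interpolation $\omega\in C_tH^{5/4}$. Since $H^{5/4}(\Omega)\subset H^1(\Omega)\cap C(\overline\Omega)$, this proves \eqref{class}. Finally, $u\in C_tH^2$ by (F1). Both sides of \eqref{bc} are therefore continuous on $[0,T]\times\p\Omega$, and they agree everywhere. \qed

\section{Inviscid limit and drag reduction}

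By a \emph{strong Euler solution} we mean a field $u\in H^1_tH\cap L^2_tV$ with $\nabla u\in L^1_tL^\infty$ such that
\begin{equation}\label{euler}
\p_tu+u\cdot\nabla u=-\nabla p+f_b,\qquad u(0)=u_0 .
\end{equation}
For smooth data and any $T>0$ there is a unique classical solution $u\in C^1([0,T]\times\overline\Omega)$ \cite{Kato67}. This is the Euler solution of the main Theorem, and it is strong in our sense.

\begin{thm}[Inviscid Limit and Drag Reduction]\label{IL}
Assume \eqref{data}. Let $u^\nu$ be the solution from Theorem \ref{thmglobal} and let $u$ be a strong Euler solution. For all $\Re\ge1$, all $\Wi>0$ and $|\alp|+|\gamma|\le K$,
\[
\sup_{t\in[0,T]}\|u^\nu(t)-u(t)\|\le C\,\Re^{-1/2},\qquad|\langle f\rangle|\le C\,\Re^{-1},\qquad\langle\varepsilon^\nu\rangle\le C\,\Re^{-1},
\]
where $C$ depends only on $\Omega$, $T$, $K$, $u_0$ and $u$. If moreover $u\in L^2_tH^2$, then
\begin{equation}\label{better}
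\sup_{t\in[0,T]}\|u^\nu(t)-u(t)\|\le C\,\Re^{-3/4},\qquad\|u^\nu-u\|_{L^2_tH^1}\le C\,\Re^{-1/4}.
\end{equation}
\end{thm}

\begin{rem}[Scaling Limits]
Since $C$ does not depend on $\Wi$, the regimes $\Wi\propto\Re$ and $\Wi\propto\Re^{-1}$ are covered together. This is one benefit of leaving the wall stress out of the energy. It would enter with weight $\Wi/(\gamma\Re)$, which is not small when $\Wi\propto\Re$.
\end{rem}

\begin{rem}[Regularity]
For smooth data the Euler vorticity is Lipschitz, being transported by a $C^1$ flow with a smooth source. So $u\in L^\infty_tH^2$ by (F1), and \eqref{better} applies. In the other direction, the proof below needs only a bounded curvature, the equivalence of $\|\cdot\|_V$ with the $H^1$ norm, and \eqref{interp}. It is therefore valid for any strong solution on a $C^2$ domain, as in \cite[Thm.~2]{DL}.
\end{rem}

\begin{proof}[Proof of Theorem \ref{IL}]
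Constants now depend only on the quantities listed in the statement. By \eqref{avg}, \eqref{interp} and $e^{-t/\Wi}\le1$,
\begin{equation}\label{wall}
\|Bv+h\|_{L^2_tL^2(\p\Omega)}\le C\big(1+\|v\|_{L^2_tV}\big)\qquad\text{for all }v\in L^2_tV .
\end{equation}

\noindent\textbf{Step 1: Convergence to Euler.}
Let $w=u^\nu-u$. Test \eqref{weak} and \eqref{euler} with $w$ and subtract:
\begin{equation}\label{rel}
E(w;u)=\nu\langle Bu+h,w\cdot\ta\rangle-\nu(\curl u,\curl w).
\end{equation}
By \eqref{wall} and \eqref{interp}, the right side is at most $r\|w\|_V$ with $\|r\|_{L^2(0,T)}\le C\nu$. We have $w(0)=0$ and $m\le\|\nabla u\|_{L^\infty}$, so Lemma \ref{energy} with $\theta=1$ gives
\begin{equation}\label{conv}
\sup_{[0,T]}\|w\|^2+\nu\|w\|_{L^2_tV}^2\le C\nu .
\end{equation}

\noindent\textbf{Step 2: Energy Dissipation.}
By \eqref{conv}, $\|u^\nu\|_{L^2_tV}\le\|u\|_{L^2_tV}+\|w\|_{L^2_tV}\le C$. Hence $\langle\varepsilon^\nu\rangle\le C\nu$.

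\medskip
\noindent\textbf{Step 3: Wall Drag.}
The divergence theorem, \eqref{green} with constant $\phi$, and \eqref{bc} give
\[
\int_{\p\Omega}(\nn\cdot\nabla)u^\nu\rmd S=\int_\Omega\Delta u^\nu\rmd x=\int_{\p\Omega}\omega^\nu\,\ta\rmd S=\int_{\p\Omega}(Bu^\nu+h)\,\ta\rmd S .
\]
By \eqref{wall} and Step 2, the right side is bounded in $L^2(0,T)$. Hence $|\langle f\rangle|\le C\nu$. This completes the proof of the main Theorem.

\medskip
\noindent\textbf{Step 4: The Improved Rate.}
If $u\in L^2_tH^2$, then \eqref{green} turns the right side of \eqref{rel} into
\[
\nu\langle Bu+h-\curl u,\,w\cdot\ta\rangle+\nu(\Delta u,w).
\]
By \eqref{wall} and \eqref{interp}, this is at most $r\|w\|^{1/2}\|w\|_V^{1/2}$ with $\|r\|_{L^2(0,T)}\le C\nu$. Lemma \ref{energy} with $\theta=1/2$ bounds the left side of \eqref{conv} by $C\nu^{3/2}$, which is \eqref{better}.
\end{proof}

\section{Discussion}

The proof isolates what drag reduction requires of the wall law. The slip velocity determines the wall vorticity through a causal linear operator that is bounded on $L^2$ uniformly in $\Re$. No sign condition is involved, so the assumption $\alp>4\max\kappa$ made in the energy bounds of \cite{DL} can be dropped. By \eqref{better}, for smooth data we also have
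\[
\Re\,\langle\varepsilon^\nu\rangle=\fint_0^T\!\!\fint_\Omega|\nabla u|^2\rmd x\rmd t+O(\Re^{-1/4}),
\]
so $\Re^{-1}$ is the exact order of the dissipation whenever $u\not\equiv0$.

Drivas and La also prove a bound on $\|\omega^\nu\|_{L^\infty}$ as an intermediate step, and they remark on scalings in which $\alp$ and $\gamma$ grow with $\Re$. Neither is part of their main theorem, and we have not treated them here.

\appendix

\section{Standard facts}

The following hold on every smooth bounded domain $\Omega\subset\mathbb{R}^2$.

\begin{itemize}
\item[(F1)] \emph{Div-curl estimate} \cite[Appendix I]{Temam}. If $v\in H$ and $\curl v\in H^k$ for an integer $k\ge0$, then $v\in H^{k+1}$ and $\|v\|_{H^{k+1}}\le C(\|v\|+\|\curl v\|_{H^k})$.
\smallskip
\item[(F2)] \emph{Sobolev spaces.} Ladyzhenskaya's inequality and the trace inequality state that
\[
\|z\|_{L^4(\Omega)}^2+\|z\|_{L^2(\p\Omega)}^2\le C\|z\|\|z\|_{H^1},\qquad z\in H^1(\Omega).
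\]
They are the bounds $W^{1,1}(\Omega)\to L^2(\Omega)$ and $W^{1,1}(\Omega)\to L^1(\p\Omega)$ applied to $z^2$. For $1<p<\infty$, a function lies in $W^{1,p}_0(\Omega)$ if and only if its extension by zero lies in $W^{1,p}(\mathbb{R}^2)$ \cite[Prop.~9.18]{Brezis}.
\smallskip
\item[(F3)] \emph{Helmholtz decomposition.} The space $V$ is dense in $H$, and the orthogonal complement of $H$ in $L^2(\Omega)^2$ is $\nabla H^1(\Omega)$. The projection $P$ is bounded on $H^1$ \cite[Ch.~I, \S1]{Temam} and on $L^p$ for $1<p<\infty$ \cite{FM}.
\smallskip
\item[(F4)] \emph{Dirichlet Laplacian} \cite[Thms.~9.25 and 7.7]{Brezis}. If $z\in H^1_0$ and $\Delta z\in L^2$, then $z\in H^2$ and $\|z\|_{H^2}\le C\|\Delta z\|$. For $z\in L^2$, the Dirichlet heat semigroup satisfies $\|e^{t\Delta}z\|\le\|z\|$ and $\|\Delta e^{t\Delta}z\|\le t^{-1}\|z\|$. By interpolation, $\|e^{t\Delta}z\|_{H^{3/2}}\le Ct^{-3/4}\|z\|$.
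\end{itemize}

\end{document}
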